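\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\g}{\mathfrak g}
\newcommand{\cG}{\mathcal G}
\newcommand{\Yt}{\widetilde Y}
\newcommand{\Zt}{\widetilde Z}

\title{The unitary 1/2 BPS Wilson loops of\\ ${\cal N}=4$ Chern--Simons-matter theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
${\cal N}=4$ Chern--Simons-matter theories have pairs of fermionic Wilson loops that preserve the same supercharges, and it has been proposed that the quantum 1/2 BPS operator is their average. We solve this selection problem at leading order in $1/k$ for superconnections of arbitrary size. Every 1/2 BPS line defines a module of the Gaiotto--Witten superalgebra. From the one--loop beta function we prove that each semisimple module is realized by exactly one unitary conformal line, that there are no others, and that every unitary 1/2 BPS line flows to one of them. In the fundamental representation the selected operator is the $\psi_1$--loop for $k>0$ and the $\psi_2$--loop for $k<0$, and the average is excluded for all ranks. In a general representation neither of them is selected, and the unitary loop couples to both fermions. We construct it explicitly for the adjoint representation. As a by--product we obtain the fusion rules of these lines.
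\end{abstract}

\section{Introduction}

In this paper we determine which 1/2 BPS Wilson loops of ${\cal N}=4$ Chern--Simons (CS) theories with matter \cite{GW,HLLLP} define unitary conformal defects at weak coupling.

These operators are holonomies of superconnections, as in the ABJ(M) models \cite{DT}. In quiver theories two of them, the $\psi_1$--loop and the $\psi_2$--loop, can be built on the same pair of nodes \cite{CDT,OWZ}. They preserve the same supercharges and are cohomologically equivalent to the same bosonic loop. It was suggested in \cite{CDT} that quantum effects select one combination. On the basis of a three--loop computation in one color sector, \cite{BGLMPS} identified this combination with the average $\frac12(W_{\psi_1}+W_{\psi_2})$. The Higgsing construction of \cite{LMPZ} suggests instead that the two loops are separately BPS. The question is reviewed in \cite{Roadmap}, and the average is still quoted as the quantum operator \cite{PT}.

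The closest precedent for our approach concerns the fundamental representation of ABJM. There, Castiglioni, Penati, Tenser and Trancanelli computed one--loop beta functions for the couplings of the superconnection \cite{CPTT1,CPTT2}. They found that one 1/2 BPS loop is infrared stable and the other unstable, and observed that the unstable one is not reflection positive. We adopt this property as the selection criterion.

For larger superconnections the problem is much less constrained. Classical BPS loops come in large families \cite{Drukker,DKPTT}, while the Wilson lines of the topologically twisted theory are labeled by modules of a Lie superalgebra $\g$ \cite{KS,MW}. Most of these modules carry no positive metric compatible with the odd generators. It is therefore not evident that they correspond to any unitary defect of the physical theory. We show that every semisimple module does, in a unique way. The argument is organized as follows.

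\vskip 5pt\noindent
$\bullet$ In Section \ref{sec:bps} we reduce the 1/2 BPS condition to two matrix equations, and show that each solution defines a $\g$--module.

\vskip 5pt\noindent
$\bullet$ In Section \ref{sec:beta} we compute the one--loop beta function of a general line.

\vskip 5pt\noindent
$\bullet$ In Section \ref{sec:main} we prove the main result, the bijection
\begin{equation}
\{\text{unitary conformal 1/2 BPS lines}\}\;\longleftrightarrow\;\{\text{semisimple $\g$--modules}\}
\end{equation}
and find the infrared limit of every unitary 1/2 BPS line. The strategy, a harmonic metric followed by a Bochner identity, is borrowed from non--abelian Hodge theory \cite{Corlette,Simpson}.

\vskip 5pt\noindent
$\bullet$ In Section \ref{sec:uplift} we apply the result to necklace quivers. The degeneracy is uplifted at one loop, for all ranks, and the average is ruled out. We then construct a unitary loop that is of neither $\psi_1$ nor $\psi_2$ type.

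\vskip 7pt
The classification holds at the first non--trivial order in $1/k$. Lines that it excludes cannot be rescued by higher orders at large $k$. We do not prove that the lines it selects are free of higher--loop supersymmetry anomalies. In Appendix \ref{app:three} we check that the three--loop term of \cite{BGLMPS} is not such an anomaly.

\section{BPS Wilson lines in ${\cal N}=4$ CS--matter theories}\label{sec:bps}

\subsection{The theories}

Let $G$ be the compact connected gauge group, with Hermitian generators $T_m$. We normalize the CS action with $k/4\pi$, so that the level used in \cite{BGLMPS} is our $k/2\pi$. The real symmetric matrix $h^{mn}$ is $2\pi$ times the inverse of the matrix of levels, and is of order $1/k$.

In ${\cal N}=2$ language the hypermultiplets contain chiral scalars $\phi^a$ in a quaternionic representation with generators $t_m$. We choose an orthonormal basis in which the invariant symplectic form $\omega_{ab}$ is real. Then $\omega^2=-1$ and the matrices $\omega t_m$ are symmetric. Repeated indices are always summed. The scalars
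\begin{equation}
q^{1a}=\phi^a,\qquad q^{2a}=\omega_{ab}\,\phi^{b\dagger}
\end{equation}
form a doublet of the R--symmetry $SU(2)_L$. Their fermionic partners are singlets of $SU(2)_L$ and doublets of $SU(2)_R$. For twisted hypermultiplets the two groups are exchanged. The auxiliary scalar of the vector multiplet is
\begin{equation}\label{sigma}
\sigma^m=h^{mn}\,\phi^\dagger t_n\phi+\sigma^m_{\rm tw}
=h^{mn}(\omega t_n)_{ab}\,q^{1a}q^{2b}+\sigma^m_{\rm tw}
\end{equation}
where $\sigma_{\rm tw}$ is bilinear in the twisted scalars, and hence an $SU(2)_L$ singlet. This equation fixes our convention for the sign of the levels.

Gaiotto and Witten showed \cite{GW} that ${\cal N}=4$ supersymmetry requires the brackets
\begin{equation}\label{algebra}
[T_m,Z_b]=Z_a(t_m)_{ab},\qquad \{Z_a,Z_b\}=F_{ab}\equiv-2h^{mn}(\omega t_n)_{ab}\,T_m
\end{equation}
to define a Lie superalgebra $\g$ with odd generators $Z_a$. For the necklace quivers with alternating levels, $\g=\bigoplus_A\mathfrak{gl}(N_{2A+1}|N_{2A+2})$. By a \emph{module} we mean a finite--dimensional $\mathbb Z_2$--graded $\g$--module on which the $T_m$ integrate to $G$.

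\subsection{The 1/2 BPS conditions}

We consider a straight line along Euclidean time,
\begin{equation}
W=P\exp\Big(-\int d\tau\,\big(iA^m_\tau T_m+H\big)\Big)
\end{equation}
Conformal lines are mapped to circular loops in the usual way. The superconnection acts on a finite--dimensional graded Hilbert space $V$. We allow $V$ to be any unitary representation of $G$, and take it inert under $SU(2)_L$. All couplings in $H$ are dimensionless.

Let $Q,Q^\dagger$ be the two ${\cal N}=2$ supercharges that close on ${\cal D}=\partial_\tau+iA_\tau+\sigma$. They are preserved by the bosonic line $H=\sigma^mT_m$ \cite{GY}. We have $[Q,\phi^a]=0$, and we denote by $\eta^a=[\phi^a,Q^\dagger]$ the fermion component that couples to the line.

A superconnection is supersymmetric up to a supergauge transformation. Equivalently, the conserved supercharge is ${\cal Q}=Q+\cG$, where $\cG$ is an odd matrix of dimension $1/2$ located on the line \cite{DT,Drukker,Gorini}. On a 1/2 BPS line $\cG$ has the $SU(2)_L$ quantum numbers of $Q$. Together with gauge covariance this gives
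\begin{equation}\label{G}
\cG=Y_a\phi^a,\qquad [T_m,Y_b]=Y_a(t_m)_{ab}
\end{equation}
The $Y_a$ are odd operators on $V$ and anticommute with the fermionic fields. The anticommutator $\{{\cal Q},{\cal Q}^\dagger\}$ then determines the superconnection,
\begin{equation}\label{H}
H=\sigma^mT_m+Y_a\eta^a+(Y_a\eta^a)^\dagger+\{\cG,\cG^\dagger\}
\end{equation}
while ${\cal Q}^2=0$ requires
\begin{equation}\label{bps1}
\{Y_a,Y_b\}=0
\end{equation}
The line also preserves the $SU(2)_L$ partners of ${\cal Q},{\cal Q}^\dagger$, and is 1/2 BPS, when $H$ is an $SU(2)_L$ singlet. To impose this we define
\begin{equation}
\Yt_a=\omega_{ab}Y_b^\dagger
\end{equation}
The tilde is antilinear, squares to $-1$, and preserves the transformation law (\ref{G}). Since $\cG^\dagger=\Yt_bq^{2b}$, the only terms of $H$ that are not manifestly singlets are
\[
q^{1a}q^{2b}\Big(\{Y_a,\Yt_b\}-\tfrac12F_{ab}\Big)
\]
The part antisymmetric in $a,b$ is a singlet and the symmetric part belongs to a triplet. The second condition is therefore
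\begin{equation}\label{bps2}
\{Y_a,\Yt_b\}+\{Y_b,\Yt_a\}=F_{ab}
\end{equation}

A \emph{unitary 1/2 BPS line} is a solution $(V,Y)$ of (\ref{G}), (\ref{bps1}) and (\ref{bps2}). Its $H$ is Hermitian. Two lines are equivalent if they are related by an even unitary map commuting with $G$. Non--unitary lines are obtained by replacing $Y^\dagger$ with an independent set of matrices.

Equations (\ref{bps1}) and (\ref{bps2}) imply that the operators
\begin{equation}\label{Z}
Z_a=Y_a+\Yt_a
\end{equation}
satisfy (\ref{algebra}). Hence every 1/2 BPS line makes $V$ into a $\g$--module.

\subsection{The $\psi_1$-- and $\psi_2$--loops}\label{sec:psi}

Take nodes 1 and 2 of the necklace, with $h=2\pi/k$ and $h=-2\pi/k$ respectively, and let $V=V_1\oplus V_2=\mathbb C^{N_1|N_2}$. The hypermultiplet consists of two chiral matrices $\Phi_+:V_1\to V_2$ and $\Phi_-:V_2\to V_1$. Omitting $\sigma_{\rm tw}$, we have
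\[
\sigma^mT_m=\frac{2\pi}{k}\,{\rm diag}\big(\Phi_-\Phi_-^\dagger-\Phi_+^\dagger\Phi_+,\;\Phi_-^\dagger\Phi_--\Phi_+\Phi_+^\dagger\big)
\]
Equation (\ref{bps1}) allows either $\cG=y\Phi_+$ or $\cG=y\Phi_-$. Let $\bar y$ be the coefficient in the conjugate supercharge. Then (\ref{bps2}) gives
\begin{equation}\label{psi}
\psi_1:\quad\cG=y\Phi_+,\quad y\bar y=\frac{4\pi}{k}\qquad\qquad
\psi_2:\quad\cG=y\Phi_-,\quad y\bar y=-\frac{4\pi}{k}
\end{equation}
The resulting scalar coupling in $H$ is $+\frac{2\pi}{k}q^I\bar q_I$ in the first case and $-\frac{2\pi}{k}q^I\bar q_I$ in the second. This identifies the two solutions with the $\psi_1$-- and $\psi_2$--loops as written in \cite{BGLMPS}. Both define the fundamental module of $\mathfrak{gl}(N_1|N_2)$. The classical degeneracy is thus the statement that different solutions can give the same module.

\section{One--loop renormalization}\label{sec:beta}

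We now renormalize the line (\ref{H}), assuming only (\ref{bps1}). We use the standard fact that the ${\cal N}=2$ supersymmetry, which is realized off shell, is respected by renormalization. The scalar couplings then keep the form (\ref{H}), and it is enough to follow the fermionic coupling $Y_a\eta^a$.

For $\tau>0$ the propagators on the line are
\begin{equation}
\langle\phi^a(\tau)\phi^{b\dagger}(0)\rangle=\frac{\delta^{ab}}{4\pi\tau},\qquad
\langle\eta^a(\tau)\eta^{b\dagger}(0)\rangle=\langle\eta^{b\dagger}(\tau)\eta^a(0)\rangle=\frac{\delta^{ab}}{4\pi\tau^2}
\end{equation}
The fermionic one is $-\partial_\tau$ of the scalar one, as required by the supersymmetry algebra. We discard power divergences and write $\ell=\log(L/a)$, where $a$ is the cutoff and $L$ the scale of observation.

By (\ref{bps2}), $Y$ is of order $k^{-1/2}$. At relative order $1/k$ there are two kinds of contributions, of order $Y^3$ and $Y/k$. Diagrams connecting a scalar bilinear on the line to a Yukawa vertex are of relative order $1/k^2$, and the bulk fields have no one--loop anomalous dimension.

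\paragraph{Fermion exchange.} Define $P=\{Y_a,Y_a^\dagger\}$. A fermion propagator with both ends on a segment of length $L$ gives
\[
\frac{P}{4\pi}\int_{0<\tau_2<\tau_1<L}\frac{d\tau_1d\tau_2}{(\tau_1-\tau_2)^2}\;\to\;-\frac{\ell}{4\pi}P
\]
Half of this wave function factor is assigned to each side of an insertion ${\cal O}$. A propagator that straddles the insertion gives $\int d\tau_1d\tau_2\,(\tau_1+\tau_2)^{-2}\to\ell$. For a Grassmann even insertion the total is
\begin{equation}\label{dress}
\delta{\cal O}=\frac{\ell}{4\pi}\Big(Y_a{\cal O}Y_a^\dagger+Y_a^\dagger{\cal O}Y_a-\tfrac12\{P,{\cal O}\}\Big)
\end{equation}
For ${\cal O}=Y_c\eta^c$, moving $\eta^c$ to the right changes the sign of the first two terms. By (\ref{bps1}),
\[
-Y_aY_cY_a^\dagger-Y_a^\dagger Y_cY_a=Y_c\,Y_aY_a^\dagger+Y_a^\dagger Y_a\,Y_c
\]
and we obtain
\begin{equation}
\delta Y_c=-\frac{\ell}{8\pi}[\mu,Y_c],\qquad \mu\equiv[Y_a,Y_a^\dagger]
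\end{equation}

\paragraph{The linear term.} This is the anomalous dimension of $Y_c\eta^c$ on the bosonic line. That line preserves $Q^\dagger$, so we can equally compute the anomalous dimension of $Y_c\phi^c$. The gauge field sourced by the line is azimuthal and does not act on the $s$--wave of $\phi$ at first order. Only the contraction with $\sigma^mT_m$ remains. Adding the two sides of the insertion and using (\ref{G}),
\begin{equation}
\delta Y_b=-\frac{\ell}{4\pi}\,h^{mn}\{T_m,Y_c\}(t_n)_{cb}=-\frac{\ell}{4\pi}[C,Y_b],\qquad C\equiv h^{mn}T_mT_n
\end{equation}

\paragraph{The final result.} With a dot denoting $d/d\log L$, the flow towards the infrared is
\begin{equation}\label{beta}
\dot Y_a=-\frac1{8\pi}[\Gamma,Y_a],\qquad \Gamma\equiv\mu+2C
\end{equation}
Since $\Gamma$ is Hermitian, $Y^\dagger$ flows with the opposite sign, so (\ref{beta}) is not a change of basis. We call a line \emph{conformal} when the right--hand side vanishes.

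As a check, take $\cG=y\Phi_+$ with $y=\alpha\sqrt{4\pi/k}$ and $\alpha$ real. Then $\Gamma=\frac{4\pi}{k}{\rm diag}(N_1-\alpha^2N_2,\,\alpha^2N_1-N_2)$ and
\begin{equation}
\dot\alpha=\frac{N_1+N_2}{2k}\,\alpha\,(1-\alpha^2)
\end{equation}
The non--trivial zero is the 1/2 BPS value (\ref{psi}), which was not used in the derivation. For $N_1=N_2$ this is the known ABJM beta function, see eq.~(19) of \cite{BCPTT} with $\chi_3=1-\alpha$.

\section{Unitary conformal lines and $\g$--modules}\label{sec:main}

We can now state the main result.

\vskip 7pt\noindent
{\bf Theorem.} {\it For the one--loop flow (\ref{beta}) the following statements hold.
\begin{enumerate}
\item A unitary 1/2 BPS line is conformal if and only if $K\equiv[Z_a,Z_a^\dagger]$ vanishes.
\item The map $(V,Y)\mapsto(V,Z)$ is a bijection between equivalence classes of unitary conformal 1/2 BPS lines and isomorphism classes of semisimple modules. Lines that are not direct sums correspond to simple modules.
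\item Every unitary 1/2 BPS line remains 1/2 BPS along the flow. In the infrared it tends, up to equivalence, to the conformal line associated with the direct sum of the composition factors of its module.
\end{enumerate}}

The main difficulty is existence. Given a module, the only freedom is the choice of a $G$--invariant metric on $V$. This choice has to solve all the equations (\ref{bps1}) and the fixed point condition, which looks heavily overdetermined. We first show that all of them follow from the single equation $K=0$.

\subsection{A positivity identity}

Let $V$ be any module. Choose any positive $G$--invariant metric for which the even and odd subspaces are orthogonal, and set
\begin{equation}\label{YfromZ}
Y_a=\tfrac12(Z_a-\Zt_a)
\end{equation}
Then $Z=Y+\Yt$ and $\Zt=\Yt-Y$, so (\ref{YfromZ}) is the inverse of (\ref{Z}).

For operators with two indices we define
\[
\widetilde A_{ab}=\omega_{ac}\omega_{bd}A_{cd}^\dagger,\qquad (A,B)=\omega_{ac}\omega_{bd}\Tr A_{ab}B_{cd}
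\]
The pairing is symmetric, and $(A,\widetilde A)=\|A\|^2$ is the Hilbert--Schmidt norm summed over indices. Hermiticity of $t_n$ and invariance of $\omega$ give $\overline{\omega t_n}=-t_n\omega$, and therefore $\widetilde F=-F$. It follows that $\{\Zt_a,\Zt_b\}=-F_{ab}$. Subtracting this from $\{Z_a,Z_b\}=F_{ab}$ we see that (\ref{bps2}) holds for every metric.

It remains to control
\begin{equation}
E_{ab}\equiv\{Y_a,Y_b\},\qquad\nu\equiv\omega_{ab}Y_aY_b
\end{equation}
We introduce the family $X_a=Y_a+\zeta\Yt_a$ and write $\nu_X=\omega_{ab}X_aX_b$. Using $\omega_{ab}\Yt_b=-Y_a^\dagger$ we find
\begin{equation}\label{family}
\{X_a,X_b\}=E_{ab}+\zeta F_{ab}+\zeta^2\widetilde E_{ab},\qquad
\nu_X=\nu-\zeta\mu-\zeta^2\nu^\dagger
\end{equation}
In the same way,
\begin{equation}\label{K}
K=-\omega_{ab}(Z_a\Zt_b+\Zt_aZ_b)=2(\nu+\nu^\dagger)
\end{equation}

Any family of operators $X_a$ satisfies
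\begin{equation}\label{trace}
\big(\{X,X\},\{X,X\}\big)=-2\Tr\nu_X^2
\end{equation}
Indeed, the left--hand side is $2\omega_{ac}\omega_{bd}\Tr(X_aX_bX_cX_d+X_aX_bX_dX_c)$. The first term changes sign under a cyclic permutation and vanishes. The second one is $2\omega_{ac}\Tr(X_a\nu_XX_c)=-2\Tr\nu_X^2$.

We use (\ref{trace}) twice. Inserting (\ref{family}) and extracting the coefficient of $\zeta^2$ gives
\begin{equation}\label{first}
2\|E\|^2-\|F\|^2=4\|\nu\|^2-2\|\mu\|^2
\end{equation}
Taking instead $X=Z$, we have $\{Z,Z\}=F$ and $\nu_Z=(\nu-\nu^\dagger)-\mu$. Here $\mu$ is Hermitian and $\nu-\nu^\dagger$ is anti--Hermitian, so the real part of (\ref{trace}) reads
\begin{equation}\label{second}
\|F\|^2=2\|\mu\|^2-2\|\nu-\nu^\dagger\|^2
\end{equation}
We add (\ref{first}) and (\ref{second}), and use $4\|\nu\|^2=\|\nu+\nu^\dagger\|^2+\|\nu-\nu^\dagger\|^2$ together with (\ref{K}). The result is
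\begin{equation}\label{bochner}
\boxed{\;2\|E\|^2+\|\nu-\nu^\dagger\|^2=\tfrac14\|K\|^2\;}
\end{equation}
Therefore a metric with $K=0$ has $E=0$ and $\nu=0$. In particular, it defines a unitary 1/2 BPS line.

\subsection{The flow of 1/2 BPS lines}

Consider now a unitary 1/2 BPS line, so that $\{X_a,X_b\}=\zeta F_{ab}$. Since $\omega_{ab}F_{bc}=2h^{mn}(t_n)_{ac}T_m$, we have
\begin{equation}\label{casimir}
[\nu_X,X_c]=\zeta\{X_a,\omega_{ab}F_{bc}\}=2\zeta[C,X_c]
\end{equation}
Thus $2\zeta C-\nu_X=-\nu+\zeta\Gamma+\zeta^2\nu^\dagger$ commutes with $Y+\zeta\Yt$. Expanding in $\zeta$,
\begin{equation}\label{comm}
[\nu,Y]=0,\qquad[\Gamma,Y]=[\nu,\Yt],\qquad[\Gamma,\Yt]=-[\nu^\dagger,Y],\qquad[\nu^\dagger,\Yt]=0
\end{equation}
The flow (\ref{beta}) gives $\dot Z=-\frac1{8\pi}\big([\Gamma,Y]-[\Gamma,\Yt]\big)$. By (\ref{comm}) and (\ref{K}) this becomes
\begin{equation}\label{KN}
\dot Z_a=-\frac1{16\pi}[K,Z_a],\qquad \frac{d\|Z\|^2}{d\log L}=-\frac1{8\pi}\|K\|^2
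\end{equation}

The first statement of the theorem follows. If the line is conformal, $\|Z\|^2$ is constant and $K=0$. Conversely, $K=0$ implies $\nu=0$ by (\ref{bochner}), and then $[\Gamma,Y]=0$ by (\ref{comm}).

The flow also preserves the BPS equations. Equation (\ref{bps1}) is preserved because (\ref{beta}) conjugates $Y$. Suppose that (\ref{bps2}) is violated by an amount $R_{ab}=\{Z_a,Z_b\}-F_{ab}$. Then (\ref{casimir}) and the first equation in (\ref{KN}) acquire terms linear in $R$. Since $K$ commutes with $F$, the quantity $R$ obeys a linear homogeneous differential equation. It therefore stays zero if it vanishes initially. This step depends on the relative coefficient of $\mu$ and $C$ in (\ref{beta}), and is a further check of the beta function.

\subsection{Existence and uniqueness}

It remains to solve $K=0$. This is an instance of the Kempf--Ness theorem \cite{KempfNess,King}, and we include the short argument. Changing the metric is equivalent to conjugating $Z$ by an even invertible map $g$ that commutes with $G$. For Hermitian $S$ of this kind, set $Z(s)=e^{sS}Ze^{-sS}$. Then
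\begin{equation}\label{convex}
\frac{d}{ds}\|Z(s)\|^2=2\Tr SK(s),\qquad\frac{d^2}{ds^2}\|Z(s)\|^2=4\|[S,Z(s)]\|^2
\end{equation}

\paragraph{A conformal line has a semisimple module.} Let $\Pi$ be the orthogonal projector on a submodule, so that $(1-\Pi)Z_a\Pi=0$. Then
\[
\Tr\Pi K=\|\Pi Z\|^2-\|Z\Pi\|^2=\|\Pi Z(1-\Pi)\|^2
\]
If $K=0$, the orthogonal complement is also a submodule. The module is semisimple, and the line is a direct sum of lines with simple modules.

\paragraph{Every semisimple module occurs.} It is enough to treat a simple module. Take a sequence $g_n$ with $\det g_n=1$ that minimizes $\|gZg^{-1}\|$. Passing to a subsequence, $g_nZg_n^{-1}\to Z'$ and $g_n/\|g_n\|\to p\neq0$, with $pZ=Z'p$. If $\|g_n\|$ were unbounded, $p$ would be singular and $\ker p$ would be a proper non--zero submodule. Hence $g_n$ is bounded and the minimum is attained. At the minimum $K=0$ by (\ref{convex}). By (\ref{bochner}), equation (\ref{YfromZ}) then defines a unitary 1/2 BPS line, which is conformal by the first statement.

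\paragraph{The line is unique.} Suppose that $Z$ and $gZg^{-1}$ both have $K=0$, and write $g=Ue^S$ with $U$ unitary. The convex function $\|Z(s)\|^2$ is stationary at $s=0$ and at $s=1$, so $[S,Z]=0$. Thus $gZg^{-1}=UZU^{-1}$ and the two lines are equivalent. This completes the proof of the second statement.

\paragraph{The infrared limit.} By (\ref{KN}), $\|Z\|$ decreases. The flow therefore exists for all $L$ and has limit points. The norm is constant on the invariant set of limit points, so $K=0$ there. The flow acts on $Z$ by conjugation, and preserves the trace and supertrace of every word in $T_m$ and $Z_a$. These determine the composition factors of a module. Every limit point is then a semisimple module with the original composition factors, and the corresponding line is unique up to equivalence. This proves the third statement.

\vskip 7pt
The theorem also gives the fusion rules. The product of two coincident lines is the line with $V=V'\otimes V''$ and $Y=Y'\otimes1+1\otimes Y''$, where the tensor product is graded. It solves (\ref{bps1}) and (\ref{bps2}), and its module is the tensor product. Consequently, \emph{the infrared fusion ring of unitary conformal 1/2 BPS lines is the Grothendieck ring of $\g$--modules.}

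\section{Quantum uplift of the degeneracy}\label{sec:uplift}

\subsection{The fundamental representation}

The fundamental module of $\mathfrak{gl}(N_1|N_2)$ is simple, so it is realized by exactly one unitary conformal line. From (\ref{psi}) we read
\begin{equation}\label{answer}
W_{1/2}=W_{\psi_1}\quad(k>0),\qquad\qquad W_{1/2}=W_{\psi_2}\quad(k<0)
\end{equation}
This holds for all ranks, including the orbifold case $N_0=N_1=\dots$, which was out of reach in \cite{BGLMPS}. Two physical quantities show that the other loop cannot be made unitary by a field redefinition. Both follow from (\ref{dress}), with $Y^\dagger$ replaced by the independent conjugate coupling.

The first is the dimension of the constant insertion $O={\rm diag}(N_2,-N_1)$. This operator was studied for ABJ(M) in \cite{Gorini}. For $O={\rm diag}(o_1,o_2)$, equation (\ref{dress}) gives
\[
\delta O=-\frac{\ell}{4\pi}\,y\bar y\,(o_1-o_2)\,{\rm diag}(N_2,-N_1)
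\]
and therefore
\begin{equation}\label{Delta}
\Delta_{\psi_1}(O)=\frac{N_1+N_2}{k},\qquad\Delta_{\psi_2}(O)=-\frac{N_1+N_2}{k}
\end{equation}
For $k>0$ the two--point function of $O$ on the $\psi_2$--line grows with the distance, which is incompatible with reflection positivity.

A combination $a_1W_{\psi_1}+a_2W_{\psi_2}$ is a weighted direct sum of the two defects. The projector on the second summand has norm proportional to $a_2$, so positivity requires $a_2\geq0$. If $a_2>0$, the operator of negative dimension is in the spectrum. Hence $a_2=0$, and in particular the average is excluded.

The second quantity is the Bremsstrahlung function $B$. It is defined by the dimension $B\theta^2$ of a jump by a small angle $\theta$ in the $SU(2)_R$ orientation of the line. The fermions are $SU(2)_R$ doublets, so the jump multiplies the straddling terms in (\ref{dress}) by $\cos(\theta/2)$. For a simple module, first--order perturbation theory around the identity insertion gives
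\begin{equation}
B=\frac{\Tr P}{32\pi\dim V}=\frac{\|Z\|^2}{32\pi\dim V}
\end{equation}
where the second form applies to unitary lines. Thus $B$ is the minimum of the functional used in the existence proof. For the two fundamental loops,
\begin{equation}
B_{\psi_1}=-B_{\psi_2}=\frac{N_1N_2}{4k(N_1+N_2)}
\end{equation}
At equal ranks $B_{\psi_1}=N/8k$, the known ABJM value \cite{BGLPS}. For $k>0$ the $\psi_2$--loop would radiate negative energy.

\subsection{Loops that couple to both fermions}

A unitary line has the form of the $\psi_1$ superconnection when $Y_a$ vanishes along the $\Phi_-$ directions. By (\ref{Z}), the two sets of odd generators of $\mathfrak{gl}(N_1|N_2)$ are then adjoint to each other. This is the definition of a star representation \cite{SNR}. The $\psi_2$ superconnection corresponds to star representations of the dual type. For $k>0$, for instance, the unitary antifundamental line is $\cG:v\mapsto y\,v\Phi_-$ on row vectors, with $|y|^2=4\pi/k$.

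For every other simple module neither superconnection is unitary. The theorem nevertheless provides a unitary line, which must couple to both fermions. We now construct it for the adjoint module, taking $k>0$ and $N_1\leq N_2$, with $N_2\geq2$.

We start from the product of the unitary fundamental and antifundamental lines. The space $V$ consists of even square matrices $X_1,X_2$ of sizes $N_1,N_2$, and odd matrices $B_+,B_-$ with the shapes of $\Phi_+,\Phi_-$. All carry the Hilbert--Schmidt norm. With $y^2=4\pi/k$, the operator $\cG$ acts as
\begin{equation}\label{monad}
X_1\;\mapsto\;y\,\big(\Phi_+\pi_1(X_1),\;\pi_1(X_1)\Phi_-\big),\qquad
(B_+,B_-)\;\mapsto\;y\,\pi_2\big(B_+\Phi_--\Phi_+B_-\big)
\end{equation}
and annihilates $X_2$. Here $\pi_i$ leaves traceless matrices unchanged and multiplies the identity matrix by $s_i$. The product line has $s_1=s_2=1$.

A direct evaluation gives the eigenvalues of $\Gamma/y^2$:
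\begin{equation}
\begin{array}{ll}
\text{traceless }X_1,\ X_2:\quad&2(N_1-N_2)\\[2pt]
B_\pm:&2(N_1-N_2)+(s_1^2-1)/N_1-(s_2^2-1)/N_2\\[2pt]
\text{trace of }X_1:&-2N_2s_1^2\\[2pt]
\text{trace of }X_2:&2N_1s_2^2
\end{array}
\end{equation}
On the curve $N_2(1-s_1^2)=N_1(1-s_2^2)$ the first two rows agree. Only $s_1$ and $s_2$ run, according to
\begin{equation}
\dot s_1=-\frac{N_1}{k}\,s_2^2\,s_1,\qquad\dot s_2=-\frac{N_2}{k}\,s_1^2\,s_2
\end{equation}
These equations preserve the curve, which contains the initial point. The product line is therefore 1/2 BPS but not conformal, and it flows to
\begin{equation}\label{adj}
s_1=\sqrt{1-N_1/N_2},\qquad s_2=0
\end{equation}

For $N_1<N_2$ the trace of $X_2$ decouples as a trivial line. The rest of (\ref{monad}), inserted in (\ref{H}), is the unitary conformal 1/2 BPS line in the adjoint representation of $\mathfrak{sl}(N_1|N_2)$. For $N_1=N_2=N$ both traces decouple, with $s_i^2\sim k/(2N\log L)$, and we obtain the adjoint of $\mathfrak{psl}(N|N)$. In both cases the endpoint is the sum of the composition factors of the tensor product, as the theorem requires.

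\section{Discussion}

We have classified the unitary conformal 1/2 BPS Wilson lines of ${\cal N}=4$ CS--matter theories at leading order in $1/k$. There is exactly one for each semisimple module of the Gaiotto--Witten superalgebra. The modules that label Wilson lines in the twisted theory thus also label physical defects, even when they are not star representations.

For the fundamental representation this replaces the average of \cite{BGLMPS} with the single loop (\ref{answer}). The degeneracy is uplifted at one loop, but in the defect spectrum and in the Bremsstrahlung function. The expectation value of the circle does not detect it at this order.

The result suggests a reading of the M2-- and anti--M2--brane pairs of \cite{LMPZ}. The unitary fundamental and antifundamental lines preserve the same supercharges and have opposite gauge charges, as a brane and an antibrane should. For a given charge the unitary line is unique, in agreement with the expectation of \cite{CDT}. We have not checked this identification at strong coupling.

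Some questions remain open. Any unitary conformal line of the type considered here that exists to all orders must reduce at large $k$ to one on our list. The converse requires showing that no higher--loop anomaly breaks $SU(2)_L$ or obstructs (\ref{bps1}). We have also not considered disorder operators, lines whose space $V$ is charged under $SU(2)_L$, or quivers with vanishing levels.

\appendix

\section{The three--loop term in the range--three sector}\label{app:three}

The evidence for the average in \cite{BGLMPS} is a three--loop term in $\langle W_{\psi_1}\rangle$ that is absent from the matrix model. If it were present, the line (\ref{answer}) would lose supersymmetry at that order. We show that it comes from the sign of one diagram. This check is not used in the proof of the theorem.

We follow the notation and the normalization of $k$ of Section 5 of \cite{BGLMPS}, and take from there the sum of diagrams (a)--(f). It equals $160\,u$, where
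\[
u=\frac{N_0N_1^2N_2}{256\pi(N_1+N_2)k^3}
\]
The mirror color structure is treated identically.

\paragraph{The sign.} In diagrams (a) and (b), a corrected gauge propagator or a twisted scalar loop joins the point $x_1$ on the contour to a fermion line. In \cite{BGLMPS} they combine into the vertex $\gamma\cdot\dot x_1-1$, where $-1$ is diagram (b). The fermion couplings satisfy $c\,\gamma\cdot\dot x=c$.

The relative sign is fixed by supersymmetry. In a constant background $(A_\tau,\sigma)$, the algebra of Section \ref{sec:bps} gives
\[
\langle\eta\eta^\dagger\rangle=-(D_\tau+\sigma)\langle\phi\phi^\dagger\rangle
\]
The propagator of a Dirac operator $\gamma\cdot D+m$, projected on $\gamma_\tau=1$, is $-(D_\tau-m)\langle\phi\phi^\dagger\rangle$. Hence $m=-\sigma$. The fermion couples to $i\gamma\cdot A-\sigma$, while the line couples to $i\dot x\cdot A+\sigma$.

The twisted loop gives $A_\mu$ and $\sigma$ the same propagator, up to the gauge terms that cancel in \cite{BGLMPS}. The contraction is then proportional to $\gamma\cdot\dot x_1+1$, which projects on the chirality of $c$ and not on the opposite one. So the sign of diagram (b) must be reversed. It is the only diagram linear in the Yukawa coupling.

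\paragraph{The value of diagram (b).} Let $s_{ij}=|x_i-x_j|$. In three dimensions the bulk integral is conformal, and the star--triangle relation makes the contour integrand proportional to $1/(s_{12}s_{13}s_{23})$. The coefficient follows from the limit $x_2\to x_3$, in which the non--analytic part of ${\rm I}(2,1,1)$ is $-2\pi s_{23}/s_{12}^2$. With the prefactor and sign of \cite{BGLMPS}, the integrand is
\begin{equation}
-\frac{16\,u}{\pi^2}\,\frac1{s_{12}s_{13}s_{23}}
\end{equation}
It is integrated over three points in fixed cyclic order.

In $D=3-2\epsilon$ the integrand has degree $-3+6\epsilon$. By power counting it behaves as $s_{12}^{-1+4\epsilon}$, $s_{13}^{-1+4\epsilon}$ and $s_{23}^{-1+2\epsilon}$ at the three collisions. We compare it with $(s_{12}s_{13}s_{23})^{-1+2\epsilon}$, whose integral is
\[
\frac{\pi^{3/2}}{2}\,2^{6\epsilon}\,\frac{\Gamma(\epsilon)^3\,\Gamma(-\frac12+3\epsilon)}{\Gamma(2\epsilon)^3}\;\to\;-8\pi^2
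\]
by the trigonometric identity in the last appendix of \cite{BGLMPS}.

The two integrands differ by $O(\epsilon)$, so only poles can contribute to the difference of the integrals. The triple collision has no pole, because its leading divergence is linear and the corrections are even in the curvature. A double collision with exponent $-1+p\epsilon$ contributes
\[
\frac{2\pi}{p\epsilon}\int_0^{2\pi}d\tau\,\Big(2\sin\frac\tau2\Big)^{-2+6\epsilon}\;\to\;-\frac{6\pi^2}{p}
\]
Changing $p$ from 2 to 4 in two of the collisions adds $3\pi^2$. The integral is therefore $-5\pi^2$, and diagram (b) as written in \cite{BGLMPS} equals $80\,u$.

Reversing its sign changes the total to $160\,u-2\cdot80\,u=0$. This agrees with the matrix model at framing zero, so this sector shows no anomaly for the loop (\ref{answer}).

\end{document}
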